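# A short proof of the critical corner theorem for Constraint Handling Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen and Kirkeby showed that a terminating CHR program is confluent modulo an equivalence, under an invariant, exactly when its abstract critical corners are split-joinable. Their setting includes propagation rules, non-logical built-ins and run-time errors. We give a short, self-contained proof in the same generality. The main observation is that a built-in call, logical or not, filters the ground instances of the store, and filters commute. One calculation then replaces the separate analyses of rule/rule, rule/built-in and built-in/built-in corners.

## 1. Introduction

**Known results.** The critical pair test for Constraint Handling Rules (CHR) with logical built-ins is due to Abdennadher, Frühwirth and Meuss [5, 6]. Duck, Stuckey and Sulzmann [7] added invariants. The theorem proved here is due to Christiansen and Kirkeby [1, Theorems 7 and 8]. Its proof in [1] has four stages:

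1. A five-case analysis shows that each non-joinable corner is *subsumed* by a *pre-corner* (Lemma 3).
2. Subsumption is shown to agree with *covering* by an abstract corner (Lemma 8).
3. Abstract diagrams are related to concrete ones (Propositions 5–7 and 10).
4. Huet's lemma [8, Lemma 2.7] is cited.

That proof takes for granted that logical built-ins commute, and it does not construct the splitting needed for necessity.

The same authors later gave a version [3] that argues with covering directly, by type of corner. Its Proposition 7 corresponds to Lemma 3 below. I could consult only excerpts of [3], so my detailed comparison is with [1]. The treatments in [2] and [4] use a logic-based semantics, which excludes built-ins such as `var/1`, and [4] also restricts the equivalence.

**What is new.** We put rule applications and built-in calls into one format and prove one exchange law for both (Lemma 1). Lemma 2 then replaces stages 1 and 2, using one covering argument for all five types of corner and one commutation argument. It needs neither subsumption nor the decomposition of propagation histories, and it includes the cases omitted in [1]. As a by-product, some critical corners of [1] turn out to be redundant (Section 4).

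Lemmas 3 and 4 are known, and are proved here so that the argument depends on no cited confluence result. Comparing substitutions through their ground instances is a classical technique of unification theory [9].

The wording of [1] is ambiguous or too weak in five places. Section 2 fixes the meaning, and Section 5 shows that in each place the other reading makes the theorem false.

## 2. Definitions and statement

### Confluence

Fix a step relation → on states, an equivalence ≈, and an *invariant* I, that is, a set of states closed under →. The following notions refer to states in I only.

Write x ↓ y if x →\* u ≈ v \*← y for some u and v. A *corner* is either y₁ ← x → y₂ (type α) or y₁ ≈ x → y₂ (type β). It has *ancestor* x and *wings* y₁, y₂, and it is *joinable* if y₁ ↓ y₂. The system is

- *locally confluent modulo* ≈ if all corners are joinable;
- *confluent modulo* ≈ if y₁ \*← x₁ ≈ x₂ →\* y₂ implies y₁ ↓ y₂;
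- *terminating* if it has no infinite derivation.

### Built-ins

As in Prolog, there are infinitely many constants. An *expression* is a finite tuple of atoms; an indexed set of atoms counts as a tuple ordered by index. Write E ≡ E′ for equality up to renaming of variables, and Gr(E) for the set of ground instances of E.

Each built-in atom b has an *answer* Exe(b), which is *failure*, *error* or a substitution. Such a substitution binds only variables of b, and any new variables it introduces are fresh. Exe respects renaming.

A sequence g of built-in atoms is run from left to right, each answer being applied to the remaining atoms. Its answer Exe(g) is the first *failure* or *error* met, and otherwise the composite substitution. As with most general unifiers, an answer θ matters only through gθ up to renaming. We put E·*failure* = *failure*, E·*error* = *error* and Gr(*failure*) = ∅.

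Some built-in predicates are *logical*. Their ground atoms are true or false, and each of their atoms b with Exe(b) ≠ *error* satisfies:

- **(L1)** Gr(b·Exe(b)) is the set of true ground instances of b.
- **(L2)** No instance of b has the answer *error*.

Call such atoms, and sequences of them, *pure*. By (L2), instances of pure sequences are pure. No such conditions are placed on non-logical predicates.

### Steps

A program is a finite set of rules r : K \ B ⇔ g | C. The *head* H = (K, B) is a nonempty sequence of user constraints. The *guard* g is a sequence of built-in atoms, and the *body* C is a sequence of atoms of either kind. Variables outside the head are *local*.

A state is *failure*, *error*, or a pair ⟨S, T⟩. The *store* S is a finite set of atoms with distinct indices. The *history* T is a subset of Rec(S), the set of *records* r@i₁…iₙ in which r is a rule with n head atoms and the iⱼ are indices of user constraints in S. States and corners are taken up to renaming of variables and indices.

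We describe every step from ⟨S, T⟩ by a head H ⊆ S, a removed part B ⊆ H, a call g and a body C.

- A **rule step** takes a fresh copy of a rule and instantiates its head variables so that the head atoms become distinct members of S. The body gets fresh indices. The step's record, which lists the head indices in order, must not be in T. The guard must pass the *head test* H·Exe(g) ≡ H. We then rename the answer so that it fixes H, and hence binds only local variables.
- A **built-in step** has H = B = g = b for a built-in atom b ∈ S, and C is empty.

In both cases the new store is

> ((S ∖ B) ⊎ C)·Exe(g).

If this is *failure* or *error*, it is the new state. Otherwise the history loses all records mentioning an index of B, and gains the step's record if B is empty.

Call a built-in predicate *safe* ("logical and I-complete" in [1]) if it is logical and its atoms are pure whenever they occur in a state of I, or in the guard of a rule step from such a state.

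### Abstract corners

The meta-language of [1] has terms denoting CHR objects and formulas about them. As assumed there, every object has a name, and the language can express equality, conjunction, the result of a step, and conditions (i)–(iv) below. A *valuation* assigns objects to meta-variables.

An *abstract state* is a state-valued term together with a formula, its *constraint*. Two abstract states can be related in two ways.

- In an *abstract step*, the new meta-variables are fresh. Every valuation satisfying the first constraint extends to one satisfying the second, and every valuation satisfying both yields a step.
- In an *abstract equivalence*, every valuation satisfying both constraints yields equivalent states.

In either case, each state denoted by either side must occur in some instance of the relation.

An *abstract corner* is a corner built from abstract states and these relations. Its constraint Φ is the conjunction of the constraints of its parts. It *covers* the corners given by valuations satisfying Φ. It is

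- *inconsistent* if it covers no corner;
- *joinable* if abstract derivations lead from its wings to abstractly equivalent states;
- *split-joinable* if Φ ⇔ ⋁ᵢ Φᵢ, for a possibly infinite family, such that replacing Φ by any one Φᵢ gives an inconsistent or joinable corner.

The third property includes the first two, by taking a one-member family.

### Critical corners

A *generic step* is a fresh indexed copy of a rule, or an indexed atom p(v₁,…,vₙ) with distinct fresh variables, where p is a built-in predicate occurring in some state of I. The *critical patterns* are:

- **α₁:** two generic rule steps with different records, one of which removes an index in the other's head. They are instantiated by a most general simultaneous unifier σ of the pairs of head atoms with equal indices.
- **α₂:** a generic rule step with an unsafe predicate in its guard, and a generic built-in step.
- **α₃:** two generic built-in steps with different indices, at least one with an unsafe predicate.
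- **β₁, β₂** (only if ≈ is not the identity): one generic rule step, or one generic built-in step.

For finitely many built-in predicates there are finitely many patterns up to renaming.

Let S₀ be the union of a pattern's heads and Q its set of records. Turn the variables of S₀ into meta-variables, keep the local variables fresh, and take new meta-variables S⁺, T and Y. The pattern's *abstract critical corner* has ancestor X = ⟨S₀ ⊎ S⁺, T⟩. Its wings are the results of the pattern's steps, with Y as the other wing in the β cases. Its constraint says:

- (i) X ∈ I and T ⊆ Rec(S₀ ⊎ S⁺) ∖ Q;
- (ii) each guard passes its head test;
- (iii) for α₂, the guard and the built-in share a variable;
- (iv) for β₁ and β₂, Y ∈ I and Y ≈ X.

Conditions (i) and (ii) say exactly that X ∈ I and that the pattern's steps are possible from X.

> **Theorem** (Christiansen–Kirkeby). Let a CHR program, an invariant I and an equivalence ≈ be given. The program is locally confluent modulo ≈ if and only if each abstract critical corner is inconsistent, joinable or split-joinable. If the program is terminating, this is also equivalent to confluence modulo ≈.

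## 3. Proof

**Lemma 1 (exchange).** Let g₁, g₂ be sequences of built-in atoms whose answers θ₁, θ₂ are substitutions. Suppose that, for {j, k} = {1, 2}, either gₖ is pure or gₖθⱼ = gₖ. Then for every expression E,

> Eθ₁·Exe(g₂θ₁) ≡ Eθ₂·Exe(g₁θ₂).

Both sides may be *failure*, but neither is *error*.

*Proof.* Let γ and δ range over assignments of ground terms to all variables. If Exe(g) ≠ *error*, put Sol(g) = Gr(g·Exe(g)). The call g acts as a filter:

> (1) Gr(E·Exe(g)) = {Eγ : gγ ∈ Sol(g)}.

If g fails, both sides are empty. If its answer is a substitution θ, taking γ = θδ gives ⊆. Conversely, let gγ = gθδ. The variables of E outside g do not occur in gθ, so we may make δ agree with γ on them. Then Eγ = Eθδ.

Next we claim:

> (2) If g is pure, Sol(g) consists of the ground instances of g whose atoms are all true.

Use induction on the length, the empty case being trivial. Let g = (b, h) with b an atom, and let θ = Exe(b). If b fails, both sets are empty by (L1). Otherwise (1), the induction hypothesis for hθ, and (L1) give

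> Sol(g) = {gθδ : hθδ true} = {gγ : bγ and hγ true}.

Now Exe(g₂θ₁) ≠ *error*, and a ground instance of g₂θ₁ lies in Sol(g₂θ₁) exactly when it lies in Sol(g₂). This is trivial if g₂θ₁ = g₂, and follows from (L2) and (2) if g₂ is pure. Apply (1) twice, the second time to the expression (E, g₂):

> Gr(Eθ₁·Exe(g₂θ₁)) = {Eθ₁δ : g₂θ₁δ ∈ Sol(g₂)} = {Eγ : g₁γ ∈ Sol(g₁) and g₂γ ∈ Sol(g₂)}.

The last set is symmetric in 1 and 2, so the two sides of the lemma have the same ground instances.

Only *failure* has no ground instance. For expressions, Gr(F) ⊆ Gr(F′) implies that F is an instance of F′: replace the variables of F by distinct constants occurring in neither, match with F′, and replace the constants back. Expressions that are instances of each other differ by a renaming. ∎

**Lemma 2.** Every corner is joinable or is covered by an abstract critical corner.

*Proof.* If the corner's two steps have the same record, or execute the same indexed atom, the wings are equal. If it is a β-corner and ≈ is the identity, then y₁ → y₂. Set these cases aside. Take the steps on one representative of the ancestor, with store S, using disjoint fresh variables and indices.

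*Covering.* Replace each step by the generic step with the same rule or predicate and the same indices. Suppose these generic steps meet the conditions on indices and predicates of a critical pattern of the corner's type. In case α₂, suppose also that the actual guard and built-in share a variable.

The substitution μ taking the generic heads to the actual ones unifies atoms with equal indices. So in case α₁ the unifier σ exists and μ = στ for some τ. In the other cases put τ = μ. Evaluate the meta-variables of S₀ by τ. Let S⁺ be the rest of S, let T be the actual history, and for a β-corner let Y = y₁. This valuation satisfies (i)–(iv) and yields the given corner.

*Commutation.* What remains is an α-corner with steps dₖ = (Hₖ, Bₖ, gₖ, Cₖ), k = 1, 2, such that:

- neither step removes an atom of the other's head;
- if exactly one is a rule step, its guard is pure or shares no variable with the built-in;
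- if both are built-in steps, both calls are pure.

Let θₖ = Exe(gₖ).

Suppose one answer, say θ₁, is *failure* or *error*. Then d₁ executes a built-in b, and y₁ = θ₁. If d₂ is a rule step, it leaves b unchanged, so y₂ → y₁. Otherwise both calls are pure, so y₁ = *failure* and b has no true ground instance. Then y₂ is *failure* or contains bθ₂, which fails by (L1) and (L2). In each case the corner is joinable.

Now suppose both answers are substitutions. The hypothesis of Lemma 1 holds. Indeed, if dⱼ is a rule step, θⱼ binds only its own local variables, so gₖθⱼ = gₖ. If dⱼ is a built-in step, gₖ is pure or shares no variable with gⱼ.

After d₁ we can perform d₂, instantiated by θ₁. Its head H₂θ₁ is still in the store. If it is a rule step, its record is still outside the history, its local variables are untouched, and Lemma 1 with E = H₂ gives the head test:

> H₂θ₁·Exe(g₂θ₁) ≡ H₂θ₂·Exe(g₁θ₂) = H₂·Exe(g₁) ≡ H₂θ₁.

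Symmetrically, we can perform d₁ after d₂.

Put E = (S ∖ (B₁ ∪ B₂)) ⊎ C₁ ⊎ C₂. The two orders produce Eθ₁·Exe(g₂θ₁) and Eθ₂·Exe(g₁θ₂), which agree by Lemma 1. Both orders add the same records and delete those mentioning an index of B₁ ∪ B₂. So they reach the same state. ∎

**Lemma 3** (cf. [3, Proposition 7]). An abstract corner is split-joinable if and only if every corner it covers is joinable.

*Proof.* Suppose it is split-joinable. A covered corner comes from a valuation satisfying some Φᵢ. That piece is consistent, hence joinable. Extend the valuation step by step along its two abstract derivations. The extensions do not conflict, because new meta-variables are fresh. We obtain derivations from the two wings to equivalent states.

Conversely, suppose all covered corners are joinable. For each valuation ν satisfying Φ, let Φ_ν be Φ together with the equations setting each of the finitely many meta-variables to the name of its value. Then Φ ⇔ ⋁_ν Φ_ν, and each piece covers one corner. Take derivations joining that corner, and replace their states and steps by names. Each step, and the final equivalence, then has exactly one instance, and that instance is correct. So each piece is joinable. ∎

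**Lemma 4** (Huet [8]). A terminating system is confluent modulo ≈ if and only if it is locally confluent modulo ≈.

*Proof.* "Only if" is immediate. Assume all corners are joinable.

(a) *If x ↓ y, then x and y have equivalent normal forms.* Take x →\* u ≈ v \*← y. If u or v is reducible, join the resulting β-corner. This extends the two derivations, at least one of them properly, and their ends are again equivalent. By termination, repeating this leads to two normal forms.

(b) *All normal forms of a state x are equivalent.* Use well-founded induction along →. If x is normal there is nothing to prove. Otherwise let normal forms m₁, m₂ be reached through x → y₁ and x → y₂. Since y₁ ↓ y₂, part (a) gives normal forms n₁ ≈ n₂ of y₁ and y₂. By induction, m₁ ≈ n₁ ≈ n₂ ≈ m₂.

Finally, let y₁ \*← x₁ ≈ x₂ →\* y₂. Normal forms of y₁ and y₂ are normal forms of x₁ and x₂, so they are equivalent by (a) and (b). ∎

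Part (b) is the familiar normal-form proof of Newman's lemma [10]. Apt [11, Lemma 7.1] adapts that proof to a special case of Lemma 4.

**Proof of the theorem.** By Lemma 2, all corners are joinable exactly when all corners covered by abstract critical corners are joinable. By Lemma 3, this holds exactly when every abstract critical corner is split-joinable, which includes being inconsistent or joinable. Lemma 4 gives the statement for terminating programs. ∎

## 4. Fewer critical corners suffice

**Proposition 5.** The theorem remains true if α₂ is restricted to guards containing a non-logical predicate.

Thus a guard such as `X >= 1` needs no α₂-corner, even if `>=` can raise errors under I.

*Proof.* Call a sequence *weakly pure* if its predicates are logical and its answer is not *error*. Every logical guard of a rule step is weakly pure. Lemmas 1 and 2 used only three facts about pure sequences: they raise no error, they satisfy (2), and their instances are again pure. The proof of (2) applies unchanged to weakly pure sequences, so it remains to prove closure under instances.

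Use induction on the length. Let (b, h) be weakly pure and let μ be a substitution. By (L2), bμ raises no error. If it fails, we are done. Otherwise (1) and (L1) give

> ∅ ≠ Gr(hμ·Exe(bμ)) ⊆ Gr(h·Exe(b)).

Hence hμ·Exe(bμ) is an instance of the shorter weakly pure sequence h·Exe(b). By induction it raises no error. ∎

## 5. Agreement with the original statement

This section is not used in the proof. It compares Section 2 with the text of [1].

### Changes of notation

*Logical built-ins.* In [1], a first-order theory makes b equivalent to its answer, read as a system of equations in solved form. Fix a model of that theory, and call a ground atom true if it holds there. Since `=` is logical and is computed by unification, equations are solvable in the model exactly when they are unifiable. So a ground instance of b is true exactly when it is an instance of b·Exe(b), which is (L1). Condition (L2) is the "instantiation monotonicity" of [1].

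*Histories.* Definitions 13 and 25 of [1] write the history as (T₀ ⊎ T⁺) ∖ T⁻, where

> T₀ = Rec(S₀) ∖ Q,  T⁻ ⊆ T₀,  T⁺ ⊆ Rec(S₀ ⊎ S⁺) ∖ Rec(S₀).

These are exactly the sets T allowed by (i): take T⁺ = T ∖ Rec(S₀) and T⁻ = T₀ ∖ T.

*Unsatisfiable patterns.* Definition 13 discards patterns whose guard conditions have no solution. Their abstract corners are inconsistent, so keeping them changes nothing.

### Five points of wording

In each item, the alternative to our reading makes the theorem false. All the example programs terminate, and ≈ is the identity except for the pairs stated.

**1. Confluence starts from equivalent states.** We follow Definition 1 of [1]. Definition 6 there starts from a single state. Take the rule `a <=> b`, with I = {a, b, c} and a ≈ c. The single-state property holds, but the corner c ≈ a → b is not joinable.

**2. Rec(S) contains all records over S.** We follow the text before Definition 13 and the appendix of [1]. Definition 9 admits only records of rules that can apply. Take the rules

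`p(a) ==> s`, `p(X), s <=> q`, `p(X), s <=> r`,

with I the states reachable from p(a). The only corner with distinct steps is not joinable, and its history contains the first rule's record. Under Definition 9, that record is neither in T₀, which is computed from p(X), nor allowed in T⁺. So all abstract critical corners would be inconsistent.

**3. The head test is taken up to renaming.** In [1] it is an equality, and the choice of most general unifier is left open. Take the rule `p(X,Z) <=> f(X,Y)=f(X,Z) | q`, with `=` the only built-in. There are no critical patterns. Suppose unification returns [Y/B] for f(A,Y) = f(A,B), but [B/Y] for f(a,Y) = f(a,B). With the equality test, the store {p(A,B), A = a} has the two normal forms q and p(a,B).

Our proof also covers the equality test for any fixed choice of unifiers without this defect. The condition needed is that an instance of a passing guard passes the equality test whenever it passes up to renaming.

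**4. Abstract steps extend every valuation.** Proposition 7 of [1] needs this, but Definition 21 literally asks only that every covered *state* have a step. Take the non-confluent program

`p(X,Y) <=> q(X)`, `p(X,Y) <=> q(Y)`, `q(X) <=> r(X)`,

with I the states reachable from a single ground p-atom. Its only critical corner has wings q(x) and q(y). The literal wording allows steps to r(x) and r(y) that add the constraint x = y, and these would "join" the corner.

**5. Splitting may constrain the wing Y.** Definition 26 displays only the ancestor's constraint. Take the rules

`a <=> d`, `b <=> c`, `c <=> d`,

with I = {a, b, c, d} and a ≈ b. This program is confluent modulo ≈. In the abstract corner Y ≈ a → d, the value Y = a needs exactly one joining step and Y = b needs exactly two. A successful splitting must therefore separate these two values.
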